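# A short proof of the Alama–Bronsard–Mironescu theorem on compound vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alama, Bronsard and Mironescu showed that the degree-(1,1) local minimizers of a two-component Ginzburg–Landau energy change character at the coupling β = 1. We give a short proof by direct comparison, without core energies, renormalized energies or pointwise decay rates. For 0 < β < 1 the proof gives more: every local minimizer has a component of modulus at least 1/√2 everywhere. Hence no local minimizer of degree (1,1) exists in this range, which answers a question of those authors. We also reprove their two theorems on minimizers of the Dirichlet problem.

## 1. Introduction

For $\beta,\varepsilon>0$ and $\Psi=(\psi_+,\psi_-):\Omega\subset\mathbb R^2\to\mathbb C^2$, let

$$E_\varepsilon(\Psi;\Omega)=\int_\Omega \frac12|\nabla\Psi|^2+\frac{W}{4\varepsilon^2},\qquad W=(|\Psi|^2-1)^2+\beta\,(|\psi_+|^2-|\psi_-|^2)^2 .$$

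A *local minimizer* is a map $\Psi\in H^1_{\rm loc}(\mathbb R^2;\mathbb C^2)$ with $\int_{\mathbb R^2}W<\infty$ that minimizes $E_1$ on every bounded smooth domain, for its own boundary values. Its *degree* $(n_+,n_-)$ is the pair of winding numbers of $\psi_\pm$ on large circles.

Let $U=f(r)e^{i\theta}$, with $f(0)=0$, $f'>0$ and $f(\infty)=1$, be the standard vortex solution of

$$-\Delta u=(1-|u|^2)u\quad\text{in }\mathbb R^2. \tag{1}$$

### Known results

The main theorem of Alama, Bronsard and Mironescu is the following dichotomy.

**Theorem A** ([ABM, Theorem 1.3]).

1. *If $\beta>1$, the local minimizers of degree $(1,1)$ are exactly the maps $\frac1{\sqrt2}\big(e^{i\phi_+}U(\cdot-x_0),\,e^{i\phi_-}U(\cdot-x_0)\big)$, with $\phi_\pm\in\mathbb R$ and $x_0\in\mathbb R^2$.*
2. *If $0<\beta<1$, every local minimizer of degree $(1,1)$ satisfies $\inf|\Psi|>0$ and $\int_{\mathbb R^2}(|\psi_+|^2-|\psi_-|^2)^2\ge\pi$.*

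Their proof is the only one I know. It compares three vortex core energies and identifies the renormalized energy of a local minimizer. It relies on the energy expansion of [AB], on the decay rates and convergence of phases from [ABM09], and on a two-component extension of Mironescu's uniqueness theorem. Whether the minimizers in part 2 exist is left open in [ABM, Remark 4.2].

Later work treats the linearization at the symmetric vortex [AG, DY]. Repulsion between vortices in different components was derived formally and numerically in [EKNTT].

### What is new

We prove both parts of Theorem A from one comparison lemma, using none of the ingredients just listed. Part 2 is contained in the following stronger statement.

**Theorem B.** *Let $0<\beta<1$, and let $\Psi$ be a local minimizer of any degree $(n_+,n_-)$. Then $|\psi_+|\ge1/\sqrt2$ everywhere or $|\psi_-|\ge1/\sqrt2$ everywhere, and*

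$$\int_{\mathbb R^2}(|\psi_+|^2-|\psi_-|^2)^2\ \ge\ \frac{\pi\,(n_+^2+n_-^2)}{1+\beta}.$$

*In particular $n_+n_-=0$, so there is no local minimizer of degree $(1,1)$.*

The new idea is to factor the map, by truncating moduli, into two maps that each carry the phase of just one component. For $\beta<1$ their energy densities add up to at most the original density, pointwise. Translating one factor far away then gives a competitor.

The proofs of Theorems A and B occupy Sections 2–4. Besides standard elliptic theory, including analyticity of solutions [Mo], they use one outside result. It concerns the scalar equation, is also used in [ABM], and is needed only for part 1 of Theorem A.

**Scalar Theorem** (Mironescu [Mi]; see also [Sh]).

- (a) *Every solution of (1) with $1-|u|^2\in L^2$ and degree one equals $e^{i\phi}U(\cdot-x_0)$ for some $\phi$ and $x_0$.*
- (b) *$U$ minimizes $\int|\nabla u|^2+\frac12(1-|u|^2)^2$ on every bounded smooth domain, for its own boundary values.*

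Its short proof is recalled in the appendix. Section 5 reproves Theorems 1.1 and 1.4 of [ABM] on the Dirichlet problem, the second in a stronger form. The separate bifurcation result [ABM, Theorem 1.5] is not treated here.

## 2. A comparison lemma

Write

$$\Phi=(u,v)=\sqrt2\,\Psi,\qquad a=1-|u|^2,\qquad b=1-|v|^2 .$$

We call $\Phi$ a local minimizer when $\Psi$ is one. We have $4E_1=\int e(\Phi)$, where $e(\Phi)=|\nabla u|^2+|\nabla v|^2+W(a,b)$ and

$$W(a,b)=\tfrac14(a+b)^2+\tfrac\beta4(a-b)^2=\tfrac{1+\beta}4(a^2+b^2)+\tfrac{1-\beta}2\,ab. \tag{2}$$

The condition $\int W<\infty$ means $a,b\in L^2$. With subscripts denoting partial derivatives, the Euler–Lagrange equations are

$$-\Delta u=W_a\,u,\qquad -\Delta v=W_b\,v. \tag{3}$$

Their $H^1_{\rm loc}$ solutions are real analytic.

Call a bounded Lipschitz map $u:\mathbb R^2\to\mathbb C$ *tame of degree $n$* if, outside some disc,

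$$u=e^{in\theta+h},\qquad \operatorname{Re}h\in L^2\cap L^\infty,\qquad \nabla h\in L^2,$$

where $h$ is complex-valued. A pair is tame if both components are.

Products of tame maps are tame, and degrees add. Translates are tame of the same degree, because $\theta(x-p)-\theta(x)$ is single-valued near infinity, with gradient $O(|x|^{-2})$. Since $|\nabla u|=e^{\operatorname{Re}h}|in\nabla\theta+\nabla h|$, for large $r=|x|$ we have

$$\big|1-|u|^2\big|+\big|\nabla|u|\big|+\Big||\nabla u|-\frac{|n|}r\Big|\le C\big(|\operatorname{Re}h|+|\nabla h|\big), \tag{4}$$

where $C$ depends only on $n$ and $\sup|\operatorname{Re}h|$. As $\nabla u$ is bounded, it follows that $\nabla u\in L^4$.

The next lemma is known from [BMR, ABM09]. We give a short proof.

**Lemma 1.** *Every entire solution of (3) with $a,b\in L^2$ is tame.*

*Proof. Bounds.* By (3),

$$|\nabla u|^2=W_a|u|^2-\tfrac12\Delta a, \tag{5}$$

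and similarly for $v$. Adding the two identities shows that $\sigma=|u|^2+|v|^2-2$ satisfies

$$\Delta\sigma\ge\sigma(\sigma+2)+\beta(a-b)^2 .$$

So $\max(\sigma,0)$ is subharmonic. It lies in $L^2$, so it vanishes by the mean value inequality. Thus $\Phi$ is bounded, and $\nabla\Phi$ is bounded by interior estimates. The functions $a,b$ are then Lipschitz and in $L^2$, so they tend to $0$ at infinity. Integrating (5) against a cutoff gives

$$\int_{B_R}|\nabla u|^2\le C\int_{B_{2R}}(|a|+|b|)\le CR\qquad(R\ge1). \tag{6}$$

*Phase.* Outside a large disc write $u=\rho e^{i\varphi}$, with $\rho\ge\frac12$ and $\varphi=n\theta+\chi$. Then $\nabla\varphi$ is bounded. Extend $\rho$ and $\chi$ smoothly to the plane.

The field $j=\operatorname{Im}(\bar u\nabla u)$ is divergence free by (3), and so is $\Theta=(-x_2,x_1)/\max(1,|x|^2)$. Hence

$$Y=\nabla\chi+n\Theta-j$$

has divergence $\Delta\chi$. Outside a disc $Y=a\nabla\varphi$, so $Y\in L^2$.

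Let $Y_0\in L^2$ be the curl-free part of $Y$ in the Helmholtz decomposition. Then $\nabla\chi-Y_0$ is curl free and divergence free, hence harmonic. By (6), the mean of its square over $B_R$ tends to $0$. It therefore vanishes, by the mean value property. Thus $\nabla\chi\in L^2$.

*Modulus.* Since $\nabla\chi\in L^2\cap L^\infty$, we have $\nabla\varphi\in L^4$ near infinity. So $\Delta\rho=\rho|\nabla\varphi|^2-W_a\rho$ is in $L^2$ there. Now $\rho-1$ and $\Delta\rho$ both lie in $L^2(\mathbb R^2)$, and Plancherel's theorem gives $\nabla\rho\in L^2$.

Take $h=\ln\rho+i\chi$. The same argument applies to $v$. ∎

The next lemma says that a competitor only has to have the right degree. It is a variant of the patching argument of [Sh, ABM]. By matching the mean phases on each annulus, we avoid having to prove that the phases converge.

**Lemma 2.** *If $\Phi$ is a local minimizer and $\tilde\Phi$ is a tame pair of the same degree, then*

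$$\limsup_{R\to\infty}\int_{B_R}\big(e(\Phi)-e(\tilde\Phi)\big)\le0 .$$

*Proof.* Let $R$ be large and $A_R=B_{2R}\setminus B_R$. We define a pair $\Phi_R$ on $B_{2R}$, one component at a time. Let $u=e^{in\theta+h}$ and $\tilde u=e^{in\theta+k}$ be corresponding components of $\Phi$ and $\tilde\Phi$. Let $c$ be the mean of $\operatorname{Im}(h-k)$ over $A_R$, and put

$$h_R=h+\Big(2-\frac{|x|}R\Big)(k+ic-h).$$

The component of $\Phi_R$ is $e^{ic}\tilde u$ in $B_R$ and $e^{in\theta+h_R}$ in $A_R$. Then $\Phi_R$ is Lipschitz, equals $\Phi$ on $\partial B_{2R}$, and satisfies $e(\Phi_R)=e(\tilde\Phi)$ in $B_R$.

Poincaré's inequality and scaling give

$$R^{-1}\|\operatorname{Im}(h-k)-c\|_{L^2(A_R)}\le C\|\nabla(h-k)\|_{L^2(A_R)}\to0 .$$

Hence the $L^2(A_R)$ norms of $\nabla h_R$ and $\operatorname{Re}h_R$ tend to $0$, while $\operatorname{Re}h_R$ stays bounded. By (4), both $\int_{A_R}e(\Phi_R)$ and $\int_{A_R}e(\Phi)$ tend to $2\pi(n_+^2+n_-^2)\ln2$. The lemma now follows from $\int_{B_{2R}}e(\Phi)\le\int_{B_{2R}}e(\Phi_R)$. ∎

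Finally we recall Pohozaev's identity. Multiply (3) by $X\cdot\nabla\Phi$, where $X=x-z$, and integrate over a bounded piecewise smooth domain $\omega$. This gives

$$2\int_\omega W=\int_{\partial\omega}(X\cdot\nu)\,e(\Phi)-2\langle X\cdot\nabla\Phi,\partial_\nu\Phi\rangle. \tag{7}$$

For a tame solution, choose radii $R\to\infty$ along which $R\int_{\partial B_R}(|\operatorname{Re}h|^2+|\nabla h|^2)\to0$ for both components. Apply (7) on $B_R$ with $z=0$, and use (4) and $|\partial_ru|\le C|\nabla h|$. We obtain the quantization identity of [BMR, ABM09]:

$$\int_{\mathbb R^2}W=\pi(n_+^2+n_-^2). \tag{8}$$

## 3. The case β > 1: proof of Theorem A, part 1

Let $g(u)=\frac12e(u,u)=|\nabla u|^2+\frac12(1-|u|^2)^2$. As observed in [ABM],

$$e(u,v)=g(u)+g(v)+\tfrac{\beta-1}4(a-b)^2. \tag{9}$$

For the maps listed in the theorem, the last term vanishes. Each of their components minimizes $\int g$ by part (b) of the Scalar Theorem. So these maps are local minimizers.

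Conversely, let $(u,v)$ be a local minimizer of degree $(1,1)$. Apply Lemma 2 with $\tilde\Phi=(u,u)$ and with $\tilde\Phi=(v,v)$, and average. By (9),

$$\tfrac{\beta-1}4\int_{\mathbb R^2}(a-b)^2\le0 .$$

So $a=b$, and (3) says that $u$ and $v$ both solve (1). By part (a) of the Scalar Theorem, each is a translate of $U$ times a constant phase. The centres coincide because $|u|=|v|$. ∎

## 4. The case 0 < β < 1: proof of Theorem B

Let $\Phi=(u,v)$ be a local minimizer. We multiply pairs componentwise and write $a^\pm=\max(\pm a,0)$.

**Step 1: factor the map.** Put $s=\max(|u|,1)$, $t=\max(|v|,1)$, and

$$P=\Big(\frac us,\ t\Big),\qquad Q=\Big(s,\ \frac vt\Big),\qquad\text{so that}\quad \Phi=PQ .$$

Where $u=e^{in\theta+h}$ we have $s=e^{(\operatorname{Re}h)^+}$, and similarly for $t$. So $P$ and $Q$ are tame, of degrees $(n_+,0)$ and $(0,n_-)$.

For $P$, the pair $(a,b)$ is replaced by $(a^+,-b^-)$. For $Q$, it is replaced by $(-a^-,b^+)$. By (2),

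$$W(a,b)-W(a^+,-b^-)-W(-a^-,b^+)=\tfrac{1-\beta}2\,(a^+b^++a^-b^-)=\tfrac{1-\beta}2\,(ab)^+ .$$

Treating the sets $\{|u|\le1\}$ and $\{|u|>1\}$ separately, we also find that almost everywhere

$$|\nabla u|^2=|\nabla s|^2+|\nabla(u/s)|^2+a^-|\nabla(u/s)|^2,$$

and similarly for $v$. Therefore

$$e(\Phi)=e(P)+e(Q)+D,\qquad D=\tfrac{1-\beta}2(ab)^++a^-\Big|\nabla\frac us\Big|^2+b^-\Big|\nabla\frac vt\Big|^2\ \ge0. \tag{10}$$

**Step 2: move the factors apart.** We show that $D=0$. Write $F_p(x)=F(x-p)$, and set

$$\gamma=|a|+|b|+\big|\nabla|u|\big|+\big|\nabla|v|\big|+|\nabla u|^2+|\nabla v|^2 .$$

By tameness, $\gamma\in L^2(\mathbb R^2)$. We claim that, with $C$ independent of $p$,

$$\big|e(PQ_p)-e(P)-e(Q_p)\big|\le C\,\gamma\,\gamma_p. \tag{11}$$

For the gradient terms, note that for complex $w$ and real $k$,

$$|\nabla(wk)|^2-|\nabla w|^2-|\nabla k|^2=(k^2-1)|\nabla w|^2+(|w|^2-1)|\nabla k|^2+2k|w|\,\nabla|w|\cdot\nabla k .$$

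For $(w,k)=(u/s,\,s_p)$ and for $(w,k)=(v_p/t_p,\,t)$, each term on the right is bounded by $C\gamma\gamma_p$.

For the potential, put $\xi=(a^+,-b^-)$ and $\eta=(-a_p^-,b_p^+)$. Its contribution to (11) is $W(\xi+\eta-\xi\eta)-W(\xi)-W(\eta)$. This polynomial vanishes when $\xi=0$ and when $\eta=0$. Since $\xi$ and $\eta$ are bounded, it is $O(|\xi||\eta|)$. This proves (11).

Now use (10) to write

$$\int_{B_R}D=\int_{B_R}\big[e(\Phi)-e(PQ_p)\big]+\int_{B_R}\big[e(PQ_p)-e(P)-e(Q_p)\big]+\int_{B_R}\big[e(Q_p)-e(Q)\big].$$

Fix $p$ and let $R\to\infty$.

- The first integral has $\limsup\le0$ by Lemma 2, since $PQ_p$ is tame of degree $(n_+,n_-)$.
- The second is at most $C\int_{\mathbb R^2}\gamma\gamma_p$, by (11).
- The third is bounded by the integral of $e(Q)$ over $\{R-|p|<|x|<R+|p|\}$. This tends to $0$, since by (4), $e(Q)$ is at most $C|x|^{-2}$ plus an integrable function.

So $\int_{\mathbb R^2}D\le C\int_{\mathbb R^2}\gamma\gamma_p$ for every $p$. Because $\gamma\in L^2$, the right side tends to $0$ as $|p|\to\infty$. Hence $D=0$.

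**Step 3: conclude.** The identity $D=0$ says that:

- $ab\le0$ everywhere;
- $u/|u|$ is locally constant on $\{a<0\}$, and $v/|v|$ is locally constant on $\{b<0\}$.

The first statement gives $\max(|u|,|v|)\ge1$, so $|\Psi|\ge1/\sqrt2$. It also gives $(a+b)^2\le(a-b)^2$, so

$$W\le\tfrac{1+\beta}4(a-b)^2=(1+\beta)\,(|\psi_+|^2-|\psi_-|^2)^2 .$$

With (8), this is the integral inequality of Theorem B. Since $2\pi/(1+\beta)>\pi$, **part 2 of Theorem A is now proved.**

It remains to show that $a\le0$ everywhere or $b\le0$ everywhere. Suppose that $\{a>0\}$ and $\{b>0\}$ are both nonempty. The function $b$ is analytic and not identically zero, so it cannot vanish on all of the open set $\{a>0\}$. Since $ab\le0$, we have $b<0$ on some disc.

On that disc $\operatorname{Im}(e^{-ic}v)=0$ for a real constant $c$. By analyticity this holds on the whole plane, so $v$ has degree $0$. By symmetry, $u$ has degree $0$ too. Lemma 2 with $\tilde\Phi=(1,1)$ then gives $e(\Phi)\equiv0$. So $a\equiv0$, a contradiction.

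Thus $|u|\ge1$ everywhere or $|v|\ge1$ everywhere. A component without zeros has degree $0$, so $n_+n_-=0$. ∎

## 5. The Dirichlet problem

Let $G_\varepsilon(u)=\int_{B_1}\frac12|\nabla u|^2+\frac1{4\varepsilon^2}(1-|u|^2)^2$.

**Theorem C.**

1. *Let $u_\varepsilon$ minimize $G_\varepsilon$ with boundary value $e^{i\theta}$, and let $U_\varepsilon=(u_\varepsilon,u_\varepsilon)/\sqrt2$. If $\beta\ge1$, then for every $\varepsilon>0$, $U_\varepsilon$ minimizes $E_\varepsilon(\cdot\,;B_1)$ for its boundary values. If $0<\beta<1$, it is not a minimizer for any sufficiently small $\varepsilon$.*
2. *Let $0<\beta<1$. Let $\Psi_\varepsilon$ minimize $E_\varepsilon$ on a bounded smooth domain $\Omega$, with fixed smooth boundary data satisfying $|\psi_\pm|=1/\sqrt2$. Fix $c<1/\sqrt2$ and $L>0$. Then for all small $\varepsilon$,*
$$\max\big(|\psi_{\varepsilon,+}(x)|,\ |\psi_{\varepsilon,-}(y)|\big)\ge c\qquad\text{whenever }x,y\in\Omega,\ |x-y|\le L\varepsilon .$$

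Part 1 is [ABM, Theorem 1.1]. Its proof below does not use Lemmas 1 and 2 or Theorems A and B. Nor does it use the radial symmetry of $u_\varepsilon$, recently proved for all $\varepsilon$ in [CLWY, IN].

Taking $x=y$ in part 2 gives [ABM, Theorem 1.4], namely $|\Psi_\varepsilon|\ge c$. Part 2 also shows that the distance between zeros of different components, divided by $\varepsilon$, tends to infinity.

We use three standard bounds for minimizers, valid for small $\varepsilon$:

$$|\Psi_\varepsilon|\le1,\qquad|\nabla\Psi_\varepsilon|\le C/\varepsilon,\qquad E_\varepsilon(\Psi_\varepsilon)\le C|\ln\varepsilon|. \tag{12}$$

The first is the maximum principle for the function $\sigma$ of Lemma 1. The second follows from elliptic estimates at scale $\varepsilon$. For the third, extend each component of $\sqrt2\,\Psi_\varepsilon|_{\partial\Omega}$ to a smooth map $w$ with only nondegenerate zeros, and test with $w/\max(|w|,\varepsilon)$.

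*Proof of part 1.* Identity (9) reads

$$2E_\varepsilon\Big(\frac{(u,v)}{\sqrt2}\Big)=G_\varepsilon(u)+G_\varepsilon(v)+\frac{\beta-1}{8\varepsilon^2}\int_{B_1}(|u|^2-|v|^2)^2. \tag{13}$$

This settles the case $\beta\ge1$. In particular, $U_\varepsilon$ satisfies (12).

Let $\beta<1$, let $\varepsilon$ be small, and write $u=u_\varepsilon$. Every circle in $B_1$ of radius at least $\sqrt\varepsilon$ contains a point where $|u|\ge\frac12$. Otherwise $|u|\le\frac34$ on a ring of width $\varepsilon/C$ just inside the circle. That would give $G_\varepsilon(u)\ge\varepsilon^{-1/2}/C$, contradicting (12).

Since its boundary degree is one, $u$ has a zero $x_0$. We construct $v$ with the same boundary values, $|v(x_0)|\ge\frac12$, and $G_\varepsilon(v)\le G_\varepsilon(u)+o(1)$.

- If $|x_0|\ge\frac12$, choose a unit complex number $\lambda$ with $|u(\lambda x_0)|\ge\frac12$, and set $v(x)=\bar\lambda\,u(\lambda x)$. Then $G_\varepsilon(v)=G_\varepsilon(u)$.
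- If $|x_0|<\frac12$, choose $p$ with $|p|=\sqrt\varepsilon$ and $|u(x_0+p)|\ge\frac12$. Set $v(x)=u(x+\zeta(x)p)$, where $\zeta\in C_c^\infty(B_1)$ is fixed and equals $1$ on $B_{1/2}$. The map $x\mapsto x+\zeta(x)p$ is a diffeomorphism of $B_1$ with differential $I+O(\sqrt\varepsilon)$. So $G_\varepsilon(v)\le G_\varepsilon(u)+C\sqrt\varepsilon\,|\ln\varepsilon|$.

By the gradient bound, $|v|^2-|u|^2\ge\frac18$ on $B_1\cap B_{\varepsilon/C}(x_0)$. So the last term of (13) is at most a negative constant independent of $\varepsilon$. For small $\varepsilon$, the map $(u,v)/\sqrt2$ therefore has less energy than $U_\varepsilon$. ∎

Part 2 needs a standard blow-up lemma. The choice of radius in its proof is due to Struwe [St].

**Lemma 3.** *Let $\beta>0$, and let $\Phi_\varepsilon=(u_\varepsilon,v_\varepsilon)=\sqrt2\,\Psi_\varepsilon$ be minimizers with boundary data as in part 2, along a sequence $\varepsilon\to0$. Suppose $x_\varepsilon\in\Omega$ and $\limsup|u_\varepsilon(x_\varepsilon)|<1$. Then a subsequence of $\Phi_\varepsilon(x_\varepsilon+\varepsilon\,\cdot)$ converges in $C^1_{\rm loc}(\mathbb R^2)$ to a local minimizer.*

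*Proof.* If $\operatorname{dist}(x_\varepsilon,\partial\Omega)\ge\varepsilon^{1/2}$, let $q=x_\varepsilon$ and $J=(\varepsilon^{2/3},\varepsilon^{1/2})$. Otherwise let $q$ be a nearest boundary point and $J=(\varepsilon^{1/3},\varepsilon^{1/6})$. Since $\int_Jdr/r=\frac16|\ln\varepsilon|$, (12) yields $r\in J$ with

$$r\int_{\Omega\cap\partial B_r(q)}\big(|\nabla\Phi_\varepsilon|^2+\varepsilon^{-2}W\big)\le C .$$

Put $\omega=\Omega\cap B_r(q)$. Take $z=q$ in the first case and $z=q-\frac r2\nu(q)$ in the second. For small $\varepsilon$, the field $X=x-z$ satisfies $X\cdot\nu\ge r/4$ and $|X|\le2r$ on $\partial\omega$. On $\partial\Omega$, we have $W=0$ and the tangential derivative $\partial_\tau\Phi_\varepsilon$ is bounded. So (7), with $\varepsilon^{-2}W$ in place of $W$, and Young's inequality give

$$\varepsilon^{-2}\int_\omega W+r\int_{\partial\omega}|\partial_\nu\Phi_\varepsilon|^2\le Cr\int_{\partial\omega}\big(|\partial_\tau\Phi_\varepsilon|^2+\varepsilon^{-2}W\big)\le C. \tag{14}$$

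After rescaling, the discs $B_r(q)$ exhaust the plane. By elliptic estimates, a subsequence of the rescaled maps converges locally in $C^1$, up to the boundary, to a solution $\Phi=(u,v)$ of (3) on the plane or on a half-plane. It satisfies $|u(0)|<1$ and, by (14), $\int W<\infty$.

Suppose the domain is a half-plane. On its boundary, $\Phi$ is a constant with $a=b=0$. Moreover $\partial_\nu\Phi=0$ there, since by (14) the rescaled normal derivatives have squared $L^2$ norm at most $C\varepsilon/r\to0$. Extending $\Phi$ by this constant gives an entire weak solution of (3). It is analytic, hence constant, which contradicts $|u(0)|<1$.

So the domain is the plane. Minimality under compactly supported perturbations passes to the $C^1_{\rm loc}$ limit. ∎

*Proof of part 2.* Suppose the claim fails along a sequence $\varepsilon\to0$. Lemma 3 then gives a local minimizer with $|u(0)|<1$ and $|v(y)|<1$ for some $|y|\le L$. This contradicts Theorem B. ∎

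**Remark.** Let $I_{[m,n]}(\varepsilon)$ be the minimum of $E_\varepsilon(\cdot\,;B_1)$ with boundary data $(e^{im\theta},e^{in\theta})/\sqrt2$. For $0<\beta<1$, the pointwise identity (10) gives $I_{[1,1]}(\varepsilon)\ge2I_{[1,0]}(\varepsilon)$ for every $\varepsilon$. So the strict inequality $Q_{[1,1]}<2Q_{[1,0]}$ between core energies, asked about after [ABM, Lemma 2.3], never holds in this range.

## Appendix: proof of the Scalar Theorem

Nothing here is new; the argument for (a) is Mironescu's [Mi]. We use the following ODE facts from [HH]: $f$ is smooth with $f'>0$ on $[0,\infty)$, and $1-f=O(r^{-2})$, $f'=O(r^{-3})$ at infinity.

(a) The pair $(u,u)$ solves (3), so $u$ is tame. Having degree one, $u$ vanishes somewhere, say at $0$. The quotient $w=u/f$ satisfies

$$r(rw_r)_r+w_{\theta\theta}+w+2r^2\frac{f'}fw_r+r^2f^2(1-|w|^2)w=0 .$$

Set

$$H(r)=\int_0^{2\pi}\Big(|w_\theta|^2-|w|^2-r^2|w_r|^2+\tfrac12r^2f^2(1-|w|^2)^2\Big)d\theta .$$

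The equation gives

$$H'(r)=\int_0^{2\pi}\Big(4r^2\frac{f'}f|w_r|^2+\tfrac12(r^2f^2)'(1-|w|^2)^2\Big)d\theta\ \ge0 .$$

Since $u(0)=0$, the function $w(r,\theta)$ extends smoothly to $r=0$, with $w(0,\theta)=c_1e^{i\theta}+c_2e^{-i\theta}$. So $H(0)=0$.

Near infinity, $w=e^{i\theta+k}$ with $\operatorname{Re}k\in L^2\cap L^\infty$ and $\nabla k\in L^2$. So $H\to0$ along a sequence of radii chosen as for (8). Hence $H'\equiv0$, which means $w_r=0$ and $|w|=1$. Thus $w=c_1e^{i\theta}+c_2e^{-i\theta}$ has modulus one and degree one, so $w=e^{i(\theta+\phi)}$.

(b) Take $\beta=1$, and let $u_\varepsilon$ minimize $G_\varepsilon$ with boundary value $e^{i\theta}$. By (13), $(u_\varepsilon,u_\varepsilon)$ is a minimizer. Identity (7) on $B_1$ gives $\varepsilon^{-2}\int_{B_1}W\le2\pi$.

Applying Lemma 3 at a zero of $u_\varepsilon$ gives a local minimizer $(u,u)$ with $0<\int W\le2\pi$. By (8), $u$ has degree $\pm1$. By (a), $u$ or $\bar u$ equals $e^{i\phi}U(\cdot-x_0)$. Hence $U$ is minimizing. ∎
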